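\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Borsuk's conjecture fails for forests:\\ geometric graphs of infinite girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diameters of a ball in $\R^d$ form a matching, and yet $d+1$ pieces are needed to reduce its diameter. Can more pieces be needed for a set whose diameters form no cycle?

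We show that they can in every dimension $d\ge 44$. We construct compact sets in $\R^d$ whose diameter graph is a forest and which need $(2.665\ldots+o(1))^{\sqrt d}$ pieces. This is the largest growth rate in the literature for arbitrary sets, although any finite subset of our sets can be split into two pieces of diameter less than that of the whole set.

The method applies to other geometric graphs. For example, for every $d\ge2$ there is a compact set in $\R^d$ whose unit distance graph is a forest and needs at least $\chi(\R^d)$ colours in any Borel colouring.
\end{abstract}

\section{Introduction}

A graph can need many colours even though all of its small subgraphs are forests. This is the theorem of Erd\H{o}s \cite{erdos} that the \emph{chromatic number} $\chi(G)$ is unbounded among graphs whose \emph{girth}, the length of a shortest cycle, exceeds any given constant. At infinite girth the phenomenon disappears, because a forest is bipartite. It comes back if the vertices form a topological space and the colour classes must be reasonable sets. The \emph{Borel chromatic number} of a graph is the least number of independent Borel sets covering its vertices. There are abstract forests for which it is large, see Kechris, Solecki and Todorcevic \cite{kst}, Conley and Kechris \cite{ck} and Marks \cite{marks}.

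Two famous colouring problems come from geometry. The \emph{unit distance graph} of $X\subseteq\R^d$ joins all pairs of points at distance one, and the Hadwiger--Nelson problem asks for its chromatic number $\chi(\R^d)$ when $X=\R^d$. The \emph{diameter graph} of a compact set $X$ joins all pairs at distance $\operatorname{diam}X$. Borsuk's problem \cite{borsuk} concerns the least number $b(X)$ of sets of smaller diameter which cover $X$. Here a regularity condition is built in. Taking closures does not change diameters, so $b(X)$ is at least the Borel chromatic number of the diameter graph. For finite $X$ it equals the ordinary chromatic number.

For unit distances, Frankl and Wilson \cite{fw} proved that $\chi(\R^d)$ is exponential in $d$. Davies \cite{davies} recently obtained $\chi(\R^d)\ge(2+o(1))^d$, and OpenAI \cite{plane} showed that $\chi(\R^2)\ge6$.

For diameters, the conjectured bound $b(X)\le d+1$ was refuted by Kahn and Kalai \cite{kk} with finite sets needing about $1.2^{\sqrt d}$ pieces. Akhiiarov, Koshelev, Kupavskii and Raigorodskii \cite{akkr} raised the base for finite sets to $1.37$. Projective spaces give infinite examples. One of them is a counterexample in dimension nine \cite{nine}, and Glazyrin \cite{glazyrin} and Korsky \cite{korsky} used them to reach $(2^{\sqrt2}+o(1))^{\sqrt d}$. Whether finite sets can always do as well as infinite ones is open, see Kalai \cite[Problem 2.2]{kalai}.

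How tree-like can such examples be? Answering a question of Erd\H{o}s, O'Donnell \cite{odonnell} found $4$-chromatic unit distance graphs of any girth in the plane. Kupavskii \cite{kupavskii} treated high dimensions, and Prosanov \cite{prosanov} studied counterexamples to Borsuk's conjecture of large girth. Buci\'c and Davies \cite{bd} gave bounds which do not deteriorate with the girth, namely $(1.074+o(1))^d$ for subgraphs of unit distance graphs and $(1.107+o(1))^{\sqrt d}$ for subgraphs of diameter graphs. Tomon \cite{tomon} then showed that $\chi(\R^d)$ itself is attained by finite sets whose whole unit distance graph has large girth.

All of these graphs owe their chromatic number to long cycles. If there are no cycles at all, then by the Borsuk--Ulam theorem the ball still needs $d+1$ pieces, which is exactly the conjectured bound. It is therefore natural to expect that Borsuk's conjecture survives in this case. We show that it does not.

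\begin{thm}\label{thm:diam}
For every $d\ge44$ there is a compact set $X\subseteq\R^d$ whose diameter graph is a forest and which satisfies $b(X)>d+1$. As $d\to\infty$, one can achieve
\[
b(X)\ge\big(2^{\sqrt2}+o(1)\big)^{\sqrt d}=(2.665\ldots+o(1))^{\sqrt d}.
\]
\end{thm}

So the growth rate of \cite{glazyrin,korsky} is attained at infinite girth. Every finite subset of $X$ splits into two parts of diameter less than $\operatorname{diam}X$. To our knowledge, no counterexample with even a bipartite diameter graph was known. Passing to the convex hull does not create new diameters, so $X$ may also be taken convex.

Cycles can be removed from other examples too, at the price of a constant factor in the dimension.

\begin{thm}\label{thm:transfer}
Let $V\subseteq\R^d$ be a finite set of diameter one on a sphere of radius less than $1/\sqrt2$. Then there is a compact set $X\subseteq\R^{7d+3}$ whose diameter graph is a forest and which satisfies $b(X)\ge b(V)$.
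\end{thm}

By Jung's theorem the hypothesis holds whenever $V$ lies on the boundary of its smallest enclosing ball. In particular it holds whenever $V$ has a transitive group of symmetries.

For unit distances, we lose neither dimensions nor colours.

\begin{thm}\label{thm:unit}
For every $d\ge2$ there is a compact set in $\R^d$ whose unit distance graph is a forest with Borel chromatic number at least $\chi(\R^d)$.
\end{thm}

By \cite{plane,davies}, this number is at least $6$ in the plane and at least $(2+o(1))^d$ in general. Gaps between ordinary and measurable colourings of distance graphs were found earlier by Shelah and Soifer \cite{ss} and by Payne \cite{payne}. Their graphs have many cycles, and are not the full unit distance graphs of their vertex sets.

Our last setting is the \emph{orthogonality graph} of a subset of the unit sphere $\mathbb S^{d-1}$, which joins all orthogonal pairs.

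\begin{thm}\label{thm:orth}
There are compact subsets of $\mathbb S^{d-1}$ whose orthogonality graph is a forest with Borel chromatic number $(\sqrt2+o(1))^d$.
\end{thm}

The base $\sqrt2$ is best possible, since $(\sqrt2+o(1))^d$ open caps of radius $\pi/4$ cover the sphere \cite{rogers}.

Section~\ref{sec:self} finds a compact forest inside the orthogonality graph of a projective space. In Section~\ref{sec:black} we state the construction in general form and combine it with known bounds to prove the four theorems. Section~\ref{sec:con} lists what remains open.

\section{A direct argument for projective spaces}\label{sec:self}

We cut the space into tiny cells, keep a sparse random family of them, and discard the cells on short cycles, as in the argument of Erd\H{o}s. We then repeat this inside the surviving cells, infinitely often. Random Cantor sets of this kind are a standard way of avoiding configurations, see for example \cite{shsu}. The difficulty is that the next round takes place inside the cells. So we must rule out colourings which oscillate arbitrarily within each cell, and a union bound over colourings is not available. We use an estimate in operator norm instead.

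Let $\F$ be $\R$, $\C$ or the quaternions $\HH$, let $\beta=\dim_\R\F$, and let $n\ge4$. Let $M$ be the space of lines in $\F^n$, represented by unit vectors. It has real dimension $m=\beta(n-1)$. We give it the metric
\begin{equation}\label{eq:metric}
\rho(x,y)=\sqrt{1-|\ip xy|^2}=\tfrac1{\sqrt2}\,\|xx^*-yy^*\|,
\end{equation}
where the last norm is the Frobenius norm, and write $B(x,r)$ for closed balls. Two points of $M$ are adjacent if they are orthogonal. We write $x\approx_r y$ if some edge joins $B(x,r)$ to $B(y,r)$.

Let $\sigma$ be the uniform probability measure on $M$, and $\sigma_x$ the uniform probability measure on the neighbours of $x$. The measure $d\pi(x,y)=d\sigma(x)\,d\sigma_x(y)$ on edges is symmetric. Hence
\[
Tf(x)=\int f\,d\sigma_x
\]
defines a self-adjoint operator on the real space $L^2(\sigma)$, whose inner product we denote by $(f,h)$. The letters $c,C$ stand for positive constants which do not depend on $r$ or on the points involved.

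\begin{lem}\label{lem:props}
The following hold for all small $r>0$ and all $x,x'\in M$.
\begin{itemize}
\item[\textup{(P1)}] $cr^m\le\sigma(B(x,r))\le Cr^m$, \ $\sigma_{x'}(B(x,r))\le Cr^{m-\beta}$, \ and \ $\sigma\{y:x\approx_r y\}\le Cr^\beta$.
\item[\textup{(P2)}] $(\sigma\times\sigma)\{(y,z):x\approx_r y\approx_r z\approx_r x'\}\le Cr^{2\beta+1/4}$.
\item[\textup{(P3)}] $T$ is compact, and its $j$-th largest singular value is at most $Cj^{-1/4}$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $x\approx_r y$ implies $|\ip xy|\le3r$. Also, any two coordinates of a uniform unit vector in $\F^n$ have a bounded joint density, since $n\ge4$. The neighbours of a point form a projective space of real dimension $m-\beta$. These facts give (P1).

For (P2), first consider pairs with $\rho(y,x')>\sqrt r$. Let $e$ be a unit vector orthogonal to $y$ in the span of $y$ and $x'$. Then $|\ip yz|\le 3r$ and $|\ip ez|\le6\sqrt r$. So for each $y$ the possible $z$ have measure at most $Cr^{3\beta/2}$, and these pairs contribute at most $Cr^{5\beta/2}$.

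If $\rho(y,x')\le\sqrt r$, then $y$ is spanned by $x'+v$ with $v\perp x'$ and $|v|\le2\sqrt r$. In this chart $\sigma$ has bounded density, and $x\approx_r y$ gives $|\ip x{x'}+\ip xv|\le6r$. If this has a solution then $|\ip x{x'}|\le1/2$, so the functional $v\mapsto\ip xv$ has norm at least $1/2$. The possible $y$ thus have measure at most $Cr^\beta r^{(m-\beta)/2}$, and for each of them the possible $z$ have measure at most $Cr^\beta$. This proves (P2).

For (P3), fix $x$, draw $y$ from $\sigma_x$ and then $z$ from $\sigma_y$. The law of $z$ is invariant under the isometries fixing $x$. As $z$ is uniform in a hyperplane containing $x$, the variable $|\ip xz|^2$ has the beta distribution with parameters $\beta/2$ and $\beta(n-2)/2$. Under $\sigma$ the parameters are $\beta/2$ and $\beta(n-1)/2$. Dividing the densities shows that the kernel of $T^2$ is a constant multiple of $\rho(x,z)^{-\beta}$. This is square integrable because $2\beta<m$. So the fourth powers of the singular values of $T$ are summable.
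\end{proof}

Fix a positive integer $k$. A Borel set $Y\subseteq M$ is \emph{almost $k$-colourable} if it is a union of $k$ Borel sets $A$ with $\pi(A\times A)=0$. The aim of this section is the following statement.

\begin{prop}\label{prop:forest}
If a compact set $Y\subseteq M$ is not almost $k$-colourable, then it has a compact subset which induces a forest of Borel chromatic number greater than $k$.
\end{prop}

A \emph{weight} is a Borel function $w:M\to[0,\infty)$ with finitely many values. A \emph{mixed colouring} is a tuple of Borel functions $f_1,\dots,f_k\ge0$ on $M$ with sum $1$. We put
\[
e(w)=(w,Tw)\qquad\text{and}\qquad\gamma(w)=\inf\sum_{i=1}^k\big(wf_i,T(wf_i)\big),
\]
with the infimum over mixed colourings. These are the total weight of the edges and the least possible weight of the monochromatic edges.

We claim that $\gamma(\one_Y)>0$ if $Y$ is not almost $k$-colourable. Mixed colourings form a weakly compact subset of $L^2(\sigma)^k$, and the sum above is weakly continuous on it because $T$ is compact. (Compactness is used in a similar way in \cite{dp}.) So the infimum is attained. If it were zero, the sets $A_i=Y\cap\{f_i>0\}$ would cover $Y$ and satisfy $\pi(A_i\times A_i)=0$.

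We need one standard tool, the matrix Chernoff inequality \cite[Theorem 5.1.1]{tropp}. If $Z_j$ are finitely many independent random positive semidefinite $R\times R$ matrices with $\|Z_j\|\le L$, then
\begin{equation}\label{eq:chernoff}
\Ex\Big\|\sum_j Z_j\Big\|\le2\Big\|\sum_j\Ex Z_j\Big\|+L\log R.
\end{equation}
We apply it to rows and then to columns, as is usual for random submatrices (compare \cite{rv}). The next lemma is one round of the construction.

\begin{lem}\label{lem:step}
Let $w$ be a weight, $g\ge3$ an integer and $\varepsilon>0$. Then there is a weight $w'$, which vanishes wherever $w$ does, such that
\begin{itemize}
\item[\textup{(i)}] $\gamma(w')\ge\gamma(w)-\varepsilon$ and $e(w')\le e(w)+\varepsilon$;
\item[\textup{(ii)}] the closure of $\{w'>0\}$ contains no cycle of length at most $g$ whose vertices have pairwise distances at least $1/g$.
\end{itemize}
\end{lem}

\begin{proof}
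We identify bounded functions with the corresponding multiplication operators.

\medskip\noindent\emph{A coarse partition.}
The set of edges is compact and misses the diagonal. So $M$ has a partition $\cP_0$ into finitely many, say $t$, independent Borel sets. Let $\eta\in(0,1/2)$ be small in terms of $t$, $w$ and $\varepsilon$.

For a finite Borel partition $\cP$, let $E$ be the operator which averages a function over each part. It tends strongly to the identity as the diameters of the parts tend to zero. Since $T$ is compact, we may fix $\cP$, refining $\cP_0$ and with $w$ constant on each part, such that
\[
S:=T-ETE\qquad\text{satisfies}\qquad\|S\|\le\eta.
\]
For $U\in\cP_0$ we have $\one_UT\one_U=0$, and $E$ commutes with $\one_U$. Hence
\begin{equation}\label{eq:diag}
\one_US\one_U=0.
\end{equation}
We discard the parts of $\cP$ of measure zero, and set $w'=0$ on them. From now on constants may depend on $\cP$ and $g$, and $o(1)$ refers to $r\to0$.

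\medskip\noindent\emph{Cells.}
Take a maximal $r$-separated set of \emph{centres} in $M$. Assign each point to the first centre within distance $r$ of it, and intersect the resulting sets with the parts of $\cP$. This gives at most $Cr^{-m}$ \emph{cells}, with at most $|\cP|$ for each centre. Call two distinct cells adjacent if an edge joins their closures, and put $\Delta=r^{\beta-m}$.

The balls of radius $r/3$ about the centres are disjoint and have measure at least $cr^m$. If two cells are adjacent, then $y\approx_{2r}z$ for all $y,z$ in the two corresponding balls. So (P1) shows that each cell has at most $C\Delta$ neighbours. Likewise, (P2) shows that any two cells, equal or not, are joined by at most $C\Delta^2r^{1/4}$ walks of length three. Consequently, for $3\le\ell\le g$, each cell lies on at most $C\Delta^{\ell-1}r^{1/4}$ cycles of length $\ell$.

Let $D=\log^2(1/r)$, and select each cell independently with probability $p=D/\Delta$. Let $\xi$ equal $1/p$ on the selected cells and $0$ elsewhere. Obtain $\zeta$ from $\xi$ by setting it to $0$ on every cell which lies on a cycle of at most $g$ selected cells. We will take $w'=w\zeta$.

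This choice satisfies (ii) once $2r<1/g$. Indeed, the vertices of a forbidden cycle would lie in the closures of distinct cells with $\zeta>0$, and these cells would form a cycle.

We next show that, for a suitable constant $C_1\ge1$, with probability $1-o(1)$,
\begin{equation}\label{eq:typical}
T\xi\le C_1,\qquad E\xi\le2,\qquad|E\zeta-1|\le\eta.
\end{equation}
By Chernoff's inequality and a union bound, with probability $1-o(1)$ every cell has at most $CD$ selected neighbours. As $\sigma_x(Q)\le C/\Delta$ for every cell $Q$ and every $x$, this gives the first bound. For $P\in\cP$, the integral $\int_P\xi\,d\sigma$ has mean $\sigma(P)$ and variance at most $Cr^m/p=o(1)$. Given that a cell is selected, it lies on a cycle of at most $g$ selected cells with probability at most $CD^gr^{1/4}=o(1)$. Thus $\Ex\int(\xi-\zeta)\,d\sigma=o(1)$. The other two bounds now follow from the inequalities of Chebyshev and Markov.

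\medskip\noindent\emph{The operator estimate.}
We show that with probability at least $1/2-o(1)$ we have both \eqref{eq:typical} and
\begin{equation}\label{eq:norm}
\|\xi^{1/2}S\xi^{1/2}\|\le8t^2\eta.
\end{equation}
By (P3), truncating the spectrum of $T$ gives a self-adjoint operator $S'$ of rank at most $R=Cr^{-4m}$ with $\|S-S'\|\le r^m$.

Call a Borel function $u$ \emph{good} if $0\le u\le1/p$, $Tu\le C_1$ and $Eu\le2$. We claim that for every good $u$ and every cell $Q$,
\begin{equation}\label{eq:column}
\|u^{1/2}S'\one_Q\|^2\le C/\Delta.
\end{equation}
Let $f$ be supported on $Q$. The Cauchy--Schwarz inequality and (P1) give $(Tf)^2\le T\one_Q\cdot T(f^2)\le(C/\Delta)T(f^2)$. By the symmetry of $\pi$,
\[
\int u\,(Tf)^2\,d\sigma\le\frac C\Delta\int f^2\,Tu\,d\sigma\le\frac{CC_1}{\Delta}\|f\|^2.
\]
The function $ETEf$ is constant on the parts of $\cP$, so
\[
\int u\,(ETEf)^2\,d\sigma\le2\|ETEf\|^2\le2\|Ef\|^2\le C\sigma(Q)\|f\|^2\le\frac C\Delta\|f\|^2.
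\]
Finally, $\|u^{1/2}(S-S')\|^2\le\Delta r^{2m}\le1/\Delta$. Together these prove \eqref{eq:column}.

For $U\in\cP_0$ write $\xi_U=\xi\one_U$. Let $A$ be a fixed operator of rank at most $R$. Then $A\xi_UA^*$ is a sum, over the cells $Q\subseteq U$, of the independent positive semidefinite operators $A\xi\one_QA^*$, all acting on the range of $A$. So \eqref{eq:chernoff} gives
\begin{equation}\label{eq:sample}
\Ex\|A\xi_U^{1/2}\|^2\le2\|A\|^2+\frac{\log R}{p}\max_Q\|A\one_Q\|^2.
\end{equation}
If $A=u^{1/2}S'$ with $u$ good, then by \eqref{eq:column} the last term is at most $C\log R/D=o(1)$.

Fix distinct $U,U'\in\cP_0$, and let $\mathcal G_U$ be the event that $\xi_U$ is good. The selections in $U$ and in $U'$ are independent. Condition on those in $U$, and apply \eqref{eq:sample} in $U'$ with $A=\xi_U^{1/2}S'$. Then apply it in $U$ with $A=S'$, noting that $u=1$ is good. We obtain
\[
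\Ex\Big[\one_{\mathcal G_U}\|\xi_U^{1/2}S'\xi_{U'}^{1/2}\|^2\Big]
\le2\,\Ex\|S'\xi_U^{1/2}\|^2+o(1)\le4\|S'\|^2+o(1)\le9\eta^2.
\]
Replacing $S'$ by $S$ changes the norm on the left by at most $r^m/p=o(1)$. By \eqref{eq:diag}, the operator $\xi^{1/2}S\xi^{1/2}$ is the sum of the operators $\xi_U^{1/2}S\xi_{U'}^{1/2}$ with $U\ne U'$. The event $\mathcal G$ that \eqref{eq:typical} holds implies every $\mathcal G_U$. Hence $\Ex[\one_{\mathcal G}\|\xi^{1/2}S\xi^{1/2}\|]\le4t^2\eta$ for small $r$, and Markov's inequality gives what we wanted.

\medskip\noindent\emph{Colourings.}
Fix an outcome satisfying \eqref{eq:typical} and \eqref{eq:norm}, and let $W=\max w$. For a Borel function $0\le f\le1$ we have $E(w'f)=wE(\zeta f)$ and $w'f=\xi^{1/2}\cdot w\zeta^{1/2}f$. Since $T=ETE+S$, it follows that
\begin{equation}\label{eq:compare}
\Big|\big(w'f,T(w'f)\big)-\big(wE(\zeta f),T(wE(\zeta f))\big)\Big|\le8t^2\eta W^2\int\zeta f\,d\sigma.
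\end{equation}
Let $f_1,\dots,f_k$ be a mixed colouring. Up to a null set, the functions $h_i=E(\zeta f_i)/E\zeta$ also form a mixed colouring, and $E(\zeta f_i)\ge(1-\eta)h_i$. As $T$ preserves positivity and $\int\zeta\,d\sigma\le2$, summing \eqref{eq:compare} over the colours yields
\[
\gamma(w')\ge(1-\eta)^2\gamma(w)-16t^2\eta W^2.
\]
Taking $f=1$ instead gives $e(w')\le(1+\eta)^2e(w)+16t^2\eta W^2$. For small enough $\eta$ this proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
Put $w_2=\one_Y$ and $\gamma_0=\gamma(w_2)\in(0,1]$. For $g\ge3$, obtain $w_g$ from $w_{g-1}$ by Lemma~\ref{lem:step} with $\varepsilon=2^{-g}\gamma_0$. Then $\gamma(w_g)\ge\gamma_0/2$ and $e(w_g)\le2$ for all $g$. The closures $X_g$ of the sets $\{w_g>0\}$ form a decreasing sequence of compact subsets of $Y$. Let $X$ be their intersection.

A cycle in $X$ would, for large $g$, have length at most $g$ and vertices at pairwise distances at least $1/g$. This is impossible in $X_g$. So $X$ induces a forest.

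The symmetric measures $w_g(x)w_g(y)\,d\pi(x,y)$ have mass at most $2$, so a subsequence converges weakly to a symmetric measure $\pi_\infty$. The set of edges and the sets $X_g$ are closed, so $\pi_\infty$ is supported on the edges of $X$. Every continuous mixed colouring satisfies
\begin{equation}\label{eq:limit}
\sum_{i=1}^k\int f_i(x)f_i(y)\,d\pi_\infty(x,y)\ge\gamma_0/2.
\end{equation}

Suppose that $X$ is partitioned into independent Borel sets $A_1,\dots,A_k$. Let $\nu$ be the marginal of $\pi_\infty$. Choose compact sets $K_i\subseteq A_i$ whose union $K$ satisfies $\nu(M\setminus K)<\gamma_0/4$. They are disjoint, so there is a continuous mixed colouring with $f_i=1$ on $K_i$. The function $\sum_if_i(x)f_i(y)$ is at most $1$, and it vanishes on all edges inside $K$. So its integral is at most $2\nu(M\setminus K)<\gamma_0/2$, contradicting \eqref{eq:limit}.
\end{proof}

\section{A black box and its applications}\label{sec:black}

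After Lemma~\ref{lem:props}, the argument did not refer to projective spaces. It used only the following structure.

A \emph{smooth graph} is a closed, symmetric, loopless relation on a compact metric space $M$. It comes with a Borel probability measure $\sigma$, and a Borel family of probability measures $\sigma_x$ supported on the neighbours of $x$. We require that $d\pi=d\sigma(x)\,d\sigma_x(y)$ is symmetric, and that (P1)--(P3) hold for some $m>\beta>0$. We have therefore proved our first ingredient.

\begin{thm}\label{thm:black}
In a smooth graph, every compact set which is not almost $k$-colourable has a compact subset inducing a forest of Borel chromatic number greater than $k$.
\end{thm}

The second ingredient is the recent solution of the double cap problem. The real case is due to Ibiapina, Gomes, Pio, Belo and Ferreira \cite{cap}, and the other two to Nowicki and Eve \cite{nowicki}. We use the form given in \cite[Theorem 2 and Corollary 1]{glazyrin}.

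\begin{thm}[\cite{cap,nowicki}]\label{thm:cap}
For $n\ge3$, a measurable set of lines in $\F^n$ with no orthogonal pair has measure at most $\alpha_\F(n):=\sigma\{x:|x_1|^2>1/2\}$.
\end{thm}

Here $\alpha_\R(n)=(2^{-1/2}+o(1))^n$, $\alpha_\C(n)=2^{1-n}$ and $\alpha_\HH(n)=n4^{1-n}$. To apply this to sets spanning a null set of edges, we use the standard density point argument (compare \cite{falconer,dp}).

\begin{lem}\label{lem:density}
Let $A,A'$ be Borel sets of lines in $\F^n$. If a density point $x$ of $A$ is orthogonal to a density point $x'$ of $A'$, then $\pi(A\times A')>0$. Consequently, an almost $k$-colourable set has measure at most $k\alpha_\F(n)$.
\end{lem}

\begin{proof}
Choose $h$ uniformly from the ball of radius $\delta$ about the identity in the group of linear isometries of $\F^n$. The map $h\mapsto hx$ is a submersion, so $hx$ lies in $B(x,C\delta)$ and has density at most $C\delta^{-m}$. Thus $hx\in A$ with probability tending to one as $\delta\to0$, and likewise $hx'\in A'$. So $\{h:hx\in A,\ hx'\in A'\}$ has positive Haar measure, and this measure equals $\pi(A\times A')$.

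If $\pi(A\times A)=0$, it follows that no two density points of $A$ are orthogonal. Lebesgue's density theorem and Theorem~\ref{thm:cap} then give $\sigma(A)\le\alpha_\F(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
We use the embedding $x\mapsto xx^*$, which goes back to Kahn and Kalai \cite{kk} and is used over $\C$ and $\HH$ in \cite{glazyrin}. Its image lies in the affine space of Hermitian matrices of trace one, which has dimension $n-1+\beta\binom n2$. By \eqref{eq:metric}, if a set of lines contains an orthogonal pair, then its orthogonality graph is the diameter graph of its image.

By Lemma~\ref{lem:density} and Theorem~\ref{thm:black}, for each $n\ge4$ we obtain compact sets $X$ whose diameter graphs are forests, with
\[
b(X)\ge2^{n-1}\ \text{ in }\ \R^{n^2-1},\qquad\qquad b(X)\ge4^{n-1}/n\ \text{ in }\ \R^{2n^2-n-1}.
\]
The second bound with $n=5$ gives $b(X)\ge52$ in $\R^{44}$, which settles $44\le d\le47$. For $d\ge48$, choose $n\ge7$ with $n^2\le d+1<(n+1)^2$. Then $2^{n-1}\ge(n+1)^2>d+1$, so the first bound suffices. For the asymptotic statement, use the second bound with the largest admissible $n$, which is $\sqrt{d/2}+O(1)$.
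\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
Let $k$ be the largest integer below $1/\alpha_\R(d)$. For small $\delta>0$, the set $Y$ of lines in $\R^d$ with $|x_1|\ge\delta$ has measure greater than $k\alpha_\R(d)$. So it is not almost $k$-colourable. Apply Theorem~\ref{thm:black}, and represent each line by its unit vector with $x_1>0$. This is a homeomorphism onto its image and preserves orthogonality. The matching upper bound is the covering bound quoted in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Put $k=\chi(\R^d)-1$. By the de Bruijn--Erd\H{o}s theorem, some finite set $V\subseteq\R^d$ has a unit distance graph which is not $k$-colourable. Let $Y$ be a closed ball with $V$ in its interior. We regard $Y$ as a subset of the flat torus $M=(\R/L\mathbb Z)^d$, where $L=10(1+\operatorname{diam}Y)$. Join points of $M$ at distance one, and let $\sigma$ and $\sigma_x$ be uniform on $M$ and on the unit sphere about $x$.

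This graph is smooth, with $m=d$ and $\beta=1$. Property (P1) is clear. The eigenvalues of $T$ are the Fourier coefficients of the spherical measure, which are $O((1+|j|)^{-(d-1)/2})$ for $j\in\mathbb Z^d$. This gives (P3), as $(d-1)/(2d)\ge1/4$.

For (P2), the points $y\approx_r x$ within distance $\sqrt r$ of $x'$ have measure at most $Cr^{3/2}$, so they contribute at most $Cr^{5/2}$. For any other $y$, the conditions on $z$ give $|z-y|^2-|z-x'|^2=O(r)$. This confines $z$ to a slab of width $O(\sqrt r)$. A slab of width $s$ meets a sphere of radius close to one in area $O(\sqrt s)$, and $z$ lies in a shell of width $4r$ about $y$. So the possible $z$ have measure at most $Cr^{5/4}$, as required.

Suppose that $Y$ is almost $k$-colourable. Move $V$ by a rigid motion chosen uniformly from a small neighbourhood of the identity. The law of each edge is absolutely continuous with respect to $\pi$. So almost surely $V$ is properly $k$-coloured, a contradiction. Theorem~\ref{thm:black} now applies.
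\end{proof}

A finite diameter graph cannot be thickened by rigid motions, since this increases the diameter. Instead we give each vertex a continuum of copies, in the spirit of the blow-ups of Buci\'c and Davies \cite{bd}. We join the copies by a smooth relation in which every point has a loop.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $G$ be the diameter graph of $V$, with isolated vertices removed, and put $k=b(V)-1=\chi(G)-1$. Let $N$ be the space of real lines in $\C^2=\R^4$. We write $\ip ab$ for the Hermitian product on $\C^2$. On $M=V(G)\times N$, join $(u,a)$ to $(v,b)$ when
\[
uv\in E(G)\qquad\text{and}\qquad\im\ip ab=0.
\]
The second condition says that $b$ is orthogonal to $ia$ in $\R^4$. Choose $u$ with probability proportional to its degree and $a$ uniformly. Given these, choose $v$ and $b$ independently and uniformly subject to the two conditions.

The map $J:a\mapsto ia$ is an isometric involution of $N$. The operator of our graph is the tensor product of the random walk on $G$ with $TJ$, where $T$ belongs to the orthogonality graph of $N$. Applying $J$ to every second point turns a walk in our graph into a walk in that orthogonality graph. Hence (P1)--(P3) follow from Lemma~\ref{lem:props} with $\F=\R$ and $n=4$, and our graph is smooth.

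Consider any Borel $k$-colouring of $M$. Each $a\in N$ induces a colouring of $G$, and some colouring is induced by all $a$ in a set $A$ of positive measure. It has a monochromatic edge $uv$. If $a$ is a density point of $A$, then $ia$ is a density point of $iA$, and $a$ is orthogonal to $ia$ in $\R^4$. By Lemma~\ref{lem:density}, the edges between $\{u\}\times A$ and $\{v\}\times A$ have positive measure. So $M$ is not almost $k$-colourable, and by Theorem~\ref{thm:black} it contains a compact forest of Borel chromatic number at least $b(V)$.

It remains to realise $M$ as a diameter graph. Let $V$ lie on the sphere of radius $s$ about the origin, and put $\lambda=1-2s^2>0$. Define
\[
\Phi(u,a)=\big(2u,\ \sqrt2\,u\otimes(a\otimes a),\ \sqrt\lambda\,aa^*\big).
\]
Here $a\otimes a$ lies in the symmetric square of $\C^2$, viewed as $\R^6$, and $aa^*$ lies in a three-dimensional affine space. So $\Phi$ is a continuous injection into an affine space of dimension $7d+3$, and its values all have the same norm. With $z=\ip ab$, and using $1-|u-v|^2=\lambda+2\,u\cdot v$, we get
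\begin{align*}
\Phi(u,a)\cdot\Phi(v,b)+2\lambda
&=2\lambda+4\,u\cdot v+2(u\cdot v)\re(z^2)+\lambda|z|^2\\
&=\big(1-|u-v|^2\big)\big(2+\re(z^2)\big)+2\lambda(\im z)^2.
\end{align*}
This is non-negative, and it vanishes exactly when $|u-v|=1$ and $\im z=0$. So the pairs at maximum distance in $\Phi(M)$ are exactly the edges of $M$. The image of our forest is the required set.
\end{proof}

\section{Concluding remarks}\label{sec:con}

We have shown that the lower bounds on growth rates quoted in the introduction hold for compact sets spanning no cycles, provided that the colour classes are Borel. In Borsuk's problem this proviso is automatic. We have not improved those rates for unrestricted sets.

Theorem~\ref{thm:diam} shows that a counterexample to Borsuk's conjecture can be invisible in every finite subgraph of its diameter graph. It does not decide whether finite and infinite sets have the same maximum Borsuk number in each dimension.

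Our construction gives no bound on the degrees. Is there a compact counterexample whose diameter graph is a forest of bounded degree, or at least a locally finite one?

Finally, we do not know the least dimension in which the conjecture fails for forests. Theorem~\ref{thm:black} cannot reach dimension nine through the example of \cite{nine}. Almost all lines in $\R^4$ are properly coloured by their eight sign patterns, while a counterexample there needs eleven pieces.

\end{document}
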